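\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmAB}{Theorem AB}
\newtheorem*{thmH}{Theorem H}
\newtheorem*{thmWZ}{Theorem WZ}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\Upsilon}
\newcommand{\tU}{\tilde\Upsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf A Mass Transference Principle for systems of linear forms without the full measure hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
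\maketitle

\begin{abstract}
The Mass Transference Principle of Allen and Beresnevich deduces a Hausdorff measure statement for a $\limsup$ set of neighbourhoods of $l$-planes in $\R^k$ from a statement of full Lebesgue measure. We obtain the same conclusion from a condition on sums of volumes, which can hold even when the Lebesgue measure is zero. In codimensions one and two this works for every $\cH^s$ with $l<s<k$, and for hyperplanes we determine exactly which dimension functions are allowed. For the weakest form of the condition we find the sharp threshold for $s$, for all $k$ and $l$.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}\/: Primary 11J83, 28A78; Secondary 11K60, 42B25}

\section{Introduction}

The purpose of this paper is to remove the Lebesgue measure hypothesis from the Mass Transference Principle for systems of linear forms, and to determine how far this can be done.

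The Mass Transference Principle of Beresnevich and Velani \cite{BV1} turns a theorem of Khintchine type for a $\limsup$ set of balls into a theorem of Jarn\'{\i}k type. For systems of linear forms, balls are replaced by neighbourhoods of planes. Let $k=l+m$ with $m\ge1$, let $\cR=(R_j)_{j\in\N}$ be a sequence of $l$-dimensional planes in $\R^k$, and let $\U=(\U_j)$ be non-negative reals tending to $0$. Fix a norm on $\R^k$ and put
\[
\Delta(R,\delta):=\{\mathbf x:\operatorname{dist}(\mathbf x,R)<\delta\},\qquad
\La(\U):=\limsup_{j\to\infty}\Delta(R_j,\U_j).
\]
We write $|X|$ for the Lebesgue measure of $X$. Allen and Beresnevich \cite[Theorem~1]{AB} proved the following. It had been obtained in \cite{BV2} under a transversality condition.

\begin{thmAB}
Let $f$ and $g(r):=r^{-l}f(r)$ be dimension functions with $r^{-k}f(r)$ monotonic. Put $\tU_j:=g(\U_j)^{1/m}$ and let $\Omega$ be a ball in $\R^k$. If
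\begin{equation}\label{full}
|B\cap\La(\tU)|=|B|\qquad\text{for every ball }B\subset\Omega,
\end{equation}
then
\begin{equation}\label{concl}
\cH^f(B\cap\La(\U))=\cH^f(B)\qquad\text{for every ball }B\subset\Omega.
\end{equation}
\end{thmAB}

Allen and Baker \cite{ABa} extended this to sets with a local scaling property, and He \cite{He} added the large intersection property. There are also principles for open sets inside balls \cite{KR} and for rectangles \cite{WW}; see the survey \cite{AD}. All of these start from a statement of full measure or of ubiquity. The general criteria of Eriksson-Bique \cite{EB} and He \cite{He} start instead from a lower bound for Hausdorff content, which has to be proved separately.

To verify \eqref{full} one must control the overlaps of the sets $\Delta(R_j,\tU_j)$. We show that for Hausdorff measures only the most obvious overlaps matter, namely those that occur when many of the sets fit into one small tube or convex set. Say that a countable family $(V_i)$ \emph{encloses} a collection of sets if each member of the collection is contained in a single $V_i$. A \emph{tube in $B$} is a set $B\cap\Delta(R,\delta)$, with $R$ any $l$-plane and $\delta>0$. Consider two conditions.
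\begin{enumerate}
\item[\bf(T)] There is $c>0$ such that, for every ball $B\subset\Omega$ and every $G\in\N$, every family $(V_i)$ of tubes in $B$ that encloses $\{B\cap\Delta(R_j,\tU_j):j\ge G\}$ satisfies $\sum_i|V_i|\ge c|B|$.
\item[\bf(C)] The same holds for every enclosing family of convex sets.
\end{enumerate}
An enclosing family covers $B\cap\La(\tU)$, so
\[
\eqref{full}\ \Longrightarrow\ \text{(C)}\ \Longrightarrow\ \text{(T)}.
\]
When $l=0$ the three conditions are equivalent, by the $5r$-covering lemma and the Lebesgue density theorem. From now on $l\ge1$. Our main result is the following.

\begin{theorem}\label{main}
Let $\cR$, $\U$, $f$, $g$ and $\Omega$ be as in Theorem~AB. In place of \eqref{full}, assume one of the following.
\begin{enumerate}[\rm(a)]
\item {\rm(T)} holds, and $g(r)\gg r^\beta$ on $(0,1]$ for some $\beta<\max\{1,\frac m{l+1}\}$.
\item {\rm(C)} holds, and $g(r)\gg r^\beta$ on $(0,1]$ for some $\beta<\min\{m,2\}$.
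\item {\rm(T)} holds, $m=1$ and $\int_0^1dr/g(r)<\infty$.
\end{enumerate}
Then \eqref{concl} holds. It also holds for the intersection of countably many such sets $\La(\U)$.
\end{theorem}

The radii $\tU_j$ are exactly those of Theorem~AB, so nothing is lost in the transference. The next theorem shows that the new hypotheses are strictly weaker than \eqref{full}, and that restrictions on $f$ are necessary.

\begin{theorem}\label{sharp}
Let $\Omega$ be the Euclidean unit ball, and let $f$ and $g$ be as in Theorem~AB with $r^{-k}f(r)$ positive and non-increasing. There are $\cR$ and $\U$ satisfying {\rm(C)} with $|\La(\tU)|=0$. Moreover, there are $\cR$ and $\U$ with $\cH^f(\La(\U))=0$ which satisfy
\begin{enumerate}[\rm(a)]
\item {\rm(T)}, if $g(r)=r^\beta$ and $\beta>\max\{1,\frac m{l+1}\}$;
\item {\rm(C)}, if $m\ge3$, $g(r)=r^\beta$ and $\beta>\frac{4m}5$;
\item {\rm(C)}, if $m=1$ and $\int_0^1dr/g(r)=\infty$.
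\end{enumerate}
\end{theorem}

Thus the threshold in Theorem~\ref{main}(a) is sharp for all $k$ and $l$, and the integral test in (c) is necessary as well as sufficient. Also, (C) can replace \eqref{full} for every $\cH^s$ with $l<s<k$ if and only if $m\le2$. We do not treat the endpoint of (a) when $m\ge2$, and we do not determine the exact threshold for (C) when $m\ge3$.

The proof rests on two estimates of Kakeya type. The first says that $\delta$-separated planes have nearly disjoint $\delta^{l+1}$-neighbourhoods. We prove it directly, using a determinant of Gaussians. The second concerns planes of any codimension and is deduced from the theorem of Wang and Zahl \cite{WZ} on tubes in $\R^3$. Both lose a small power of the scale, and a further argument removes this loss.

Section~\ref{apps} gives applications. Sections~\ref{prelim} and~\ref{covsec} contain preliminaries and the covering lemma. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{proof1} and~\ref{proof2}.

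\section{Some applications of Theorem~\ref{main}}\label{apps}

\subsection{Transference from a dense set of slices}

The slicing method of \cite{BV2} needs full measure on almost every slice. Within the range of Theorem~\ref{main}, countably many slices are enough.

\begin{corollary}
Let $F$ be an $m$-dimensional subspace of $\R^k$ whose angles with the planes $R_j$ are bounded away from $0$. Suppose that, for a dense set of $\mathbf x$, the set $\La(\tU)$ has full $m$-dimensional measure in $(\mathbf x+F)\cap\Omega$. Then {\rm(C)} holds. In particular, \eqref{concl} holds if $m\le2$ and $f(r)=r^s$ with $l<s<k$.
\end{corollary}

\begin{proof}
Let $B$ have radius $r$, let $(V_i)$ be an enclosing family of convex sets, and let $F'$ be one of the given slices that meets $\frac14B$. Suppose that $V_i\supset B\cap\Delta(R_j,\tU_j)$, where $j$ is large and $\Delta(R_j,\tU_j)$ meets $\frac12B$. Then $V_i$ contains a disc $D\subset R_j$ of radius $\gg r$. Hence it contains $\frac12(D+V_i\cap F')$, and $|V_i|\gg r^l\cH^m(V_i\cap F')$. These $V_i$ cover almost all of $F'\cap\frac12B$, so $\sum|V_i|\gg r^k$.
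\end{proof}

\subsection{A linear form with prescribed targets}

Attach one real number $y_{\mathbf q}$ to each primitive $\mathbf q\in\Z^2$, and let $|\mathbf q|$ be the supremum norm. Let $W(\psi)$ be the set of $\mathbf x\in[0,1]^2$ such that $|\mathbf q\cdot\mathbf x-y_{\mathbf q}|<\psi(|\mathbf q|)$ for infinitely many primitive $\mathbf q$.

\begin{corollary}
Suppose that the points $(\mathbf q/Q,\,y_{\mathbf q}/|\mathbf q|)$ with $|\mathbf q|\le Q$ become equidistributed in $[-1,1]^2\times[-2,2]$ as $Q\to\infty$, and that $\psi(Q)/Q$ decreases to $0$. Let $g$ be a dimension function with $g(r)/r$ monotonic and $\int_0^1dr/g(r)<\infty$, and put $f(r)=rg(r)$. Then $\cH^f(W(\psi))$ is $0$ or $\infty$ according as $\sum_QQ\,g(\psi(Q)/Q)$ converges or diverges.
\end{corollary}

No rate of equidistribution is required.

\begin{proof}
The convergence case follows by covering each strip with balls of radius $\psi(|\mathbf q|)/|\mathbf q|$. For divergence use the $\ell^1$ norm on $\R^2$, the lines $R_{\mathbf q}=\{\mathbf q\cdot\mathbf x=y_{\mathbf q}\}$ and $\U_{\mathbf q}=\psi(|\mathbf q|)/|\mathbf q|$. Put $\delta(Q)=g(\psi(Q)/Q)$. We check (C).

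Let $B\subset[0,1]^2$ be an open ball, and suppose that an enclosing family of closed convex sets has $\sum|V_i|<|B|/8$. Given $\ve>0$, choose $N$ with $\sum_{i>N}|V_i|<\ve$. Implied constants may depend on $B$ but not on $\ve$. The open set $\frac12B\setminus\bigcup_{i\le N}V_i$ has area at least $|B|/8$, so all its projections have length $\gg1$. By equidistribution, for large $Q$ it meets $R_{\mathbf q}$ for $\gg Q^2$ vectors with $Q/2<|\mathbf q|\le Q$. The corresponding strips are enclosed by sets $V_i$ with $i>N$ and $|V_i|\gg\delta(Q)$.

Two chords of $V_i$ of length $\gg1$ make an angle $O(|V_i|)$, while distinct directions of these lines differ by $\gg Q^{-2}$. So $V_i$ accounts for $O(1+Q^2|V_i|)$ vectors. If $\ve$ is small, it follows that for every large $Q$ there are $\gg Q^2$ indices $i$ with $|V_i|\gg\delta(Q)$. Since $\sum Q\delta(Q)=\infty$, this contradicts $\sum|V_i|<\infty$.
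\end{proof}

\section{Preliminaries to the proof of Theorem~\ref{main}}\label{prelim}

\subsection{Hausdorff measure and content}

A \emph{dimension function} is a left continuous, non-decreasing function $f$ with $f(r)\to0$ as $r\to0$. The content $\cH^f_\infty(X)$ is the infimum of $\sum f(r_i)$ over countable covers of $X$ by balls of radii $r_i$. Restricting to $r_i\le\rho$ and letting $\rho\to0$ gives $\cH^f(X)$. We write $A\ll B$ for $A=O(B)$, and $\|\nu\|$ for the mass of a measure $\nu$.

Call a dimension function $h$ \emph{regular} if $r^{-m}h(r)$ is positive and non-increasing. Then $h$ is continuous and $h(\lambda r)\le\lambda^mh(r)$ for $\lambda\ge1$. In every case of Theorem~\ref{main}, $r^{-m}g(r)$ is monotonic and unbounded near $0$, so $g$ is regular.

We use the following case of \cite[Theorem~2.4 and Corollary~2.6]{He}.

\begin{thmH}
Let $f$ be a dimension function such that $r^{-k}f(r)$ is non-increasing and tends to $\infty$ as $r\to0$. Let $U_1,U_2,\dots$ be open sets. Suppose that for each $n$ there is $c_n>0$ with $\cH^f_\infty(U_n\cap B)\ge c_n|B|$ for all small balls $B\subset\Omega$. Then $\cH^f(B\cap\bigcap_nU_n)=\infty$ for every ball $B\subset\Omega$.
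\end{thmH}

We also use the $5r$-covering lemma, in this form: a family of balls of bounded radii has a disjoint subfamily $\{B_i\}$ such that every ball of the family lies in some $5B_i$.

\subsection{Slabs}

Let $I=[-1,1]^l$. For an affine map $A:\R^l\to\R^m$ put $\|A\|=\max_{t\in I}|A(t)|$, where $|\cdot|$ is now the Euclidean norm. Let $\cF=\{A:\|A\|\le1\}$. The partial derivatives satisfy $|\partial_iA|\le\|A\|$. If $|A(t)|\le\frac12\|A\|$ for some $t\in I$, then
\begin{equation}\label{slope}
\max_i|\partial_iA|\ge\|A\|/(4l).
\end{equation}
Consequently
\begin{equation}\label{sublevel}
|\{t\in I:|A(t)|\le x\}|\ll\min\{1,x/\|A\|\}.
\end{equation}

A \emph{slab} is a set $T(A,\delta)=\{(t,y)\in I\times\R^m:|y-A(t)|\le\delta\}$. The \emph{T-cost} of a collection of slabs is the infimum of $\sum|V_i|$ over enclosing families of slabs. The \emph{C-cost} is defined in the same way with enclosing convex sets. Both costs are countably subadditive. Moreover,
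\begin{equation}\label{widen}
\text{multiplying all widths by $\lambda\ge1$ multiplies either cost by $O(\lambda^k)$.}
\end{equation}
To see this, replace an enclosing slab $T(A,r)$ by $T(A,\lambda r)$, or an enclosing convex set $V$ by $V+\lambda(V-V)$, and recall that $|V-V|\ll|V|$.

\begin{lemma}\label{body}
Suppose that a convex set $V$ of finite volume contains $T(A,\delta)$ for all $A$ in a non-empty set $\cS$. Then there is a symmetric convex body $E\subset\R^m$ with $B(0,\delta)\subset E$ and $|E|\ll|V|$ such that $(A-A')(I)\subset E$ for all $A,A'\in\cS$.
\end{lemma}

\begin{proof}
Let $V_0$ be the section of $V$ at $t=0$, and let $E$ be the closure of $2(V_0-V_0)$. Both $\frac12(A(t)+A'(-t))$ and $A'(0)$ lie in $V_0$, and their difference is $\frac12(A-A')(t)$. Also $V$ contains $\frac12(t,A(t)+y)$ for all $t\in I$ and $y\in V_0$. Hence $|V|\gg|V_0|\gg|E|$.
\end{proof}

\section{The covering lemma}\label{covsec}

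An \emph{$r$-cube} is a half-open cube of the grid of mesh $r$. The next lemma takes the place of the $K_{G,B}$ lemma of \cite{AB}.

\begin{lemma}\label{cover}
Consider one of the following choices of an exponent $d$ and a cost:
\[
\text{\rm(i) $d=\tfrac m{l+1}$, T-cost;\qquad (ii) $d=1$, T-cost;\qquad (iii) $d=2\le m$, C-cost.}
\]
For every $\ve>0$ there is $\eta>0$ such that the following holds for all small $r$. Let $Y\subset\R^k$ be a union of $N$ $r$-cubes, and let
\[
\cF_Y=\big\{A\in\cF:\ |\{t\in I:(t,A(t))\in Y\}|\ge r^\eta\big\}.
\]
Then the slabs $T(A,r^{d/m})$, $A\in\cF_Y$, have cost $O_\ve(Nr^{l+d-\ve})$.
\end{lemma}

\subsection{Separated planes}

Well spaced tubes in $\R^2$ and $\R^3$ were studied by Guth, Solomon and Wang \cite{GSW} using Fourier analysis. Our argument is different and works in every dimension. Its use of Taylor expansion to make a determinant small is familiar from the method of Bombieri and Pila \cite{BP}.

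\begin{lemma}\label{det}
There is $K=K(m)$ with the following property. Let $0<\delta\le\frac12$, and let $(a_j,v_j)\in\R^m\times\R^m$, $1\le j\le N$, be $K\delta$-separated points with $|v_j|\le1$. Let $\mu_j(s)$ be the number of $i$ for which $a_i+sv_i$ lies in the same $\delta^2$-cube as $a_j+sv_j$. Then
\[
\sum_{j=1}^N\int_0^1\mu_j(s)^{1/m}\,ds\ll N\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Put $h=\delta^2$. For $\im\tau>0$ define $\psi_j^\tau\in L^2(\R^m)$ by
\[
\psi^\tau_j(x)=\exp\Big(\frac{\ii}{h}\Big(\frac\tau2|x-v_j|^2-a_j\cdot x\Big)\Big).
\]
This vector is holomorphic in $\tau$, and $\|\psi_j^\tau\|^2=(\pi h/\im\tau)^{m/2}$. Hence
\[
\Phi(\tau)=\log\|\psi_1^\tau\wedge\dots\wedge\psi_N^\tau\|,
\]
which is half the logarithm of the Gram determinant, is subharmonic. It is bounded above on $\im\tau\ge h$. Therefore
\begin{equation}\label{poisson}
\Phi(\ii)\le\frac1\pi\int_\R\Phi(s+\ii h)\frac{1-h}{s^2+(1-h)^2}\,ds.
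\end{equation}

At $\tau=\ii$, a Gaussian integral gives
\[
|\langle\psi^\tau_i,\psi^\tau_j\rangle|=(\pi h)^{m/2}\exp\Big(-\frac{|a_i-a_j|^2+|v_i-v_j|^2}{4h}\Big).
\]
If $K$ is large, the moduli of the off-diagonal entries in each row of the Gram matrix sum to at most half the diagonal entry. All eigenvalues are then at least $\frac12(\pi h)^{m/2}$, so $\Phi(\ii)\ge-O(N\log(1/\delta))$.

Now let $\tau=s+\ii h$. Consider the $\mu$ indices $j$ for which $a_j+sv_j$ lies in a given $h$-cube, with corner $z$. For these,
\[
\psi_j^\tau(x)=c_j\,U(x)\,e^{-|x|^2/2}e^{\zeta_j\cdot x},\qquad \zeta_j=v_j-\ii\,\frac{a_j+sv_j-z}h,
\]
where $|c_j|\le1$, $|\zeta_j|\ll1$, and $U(x)=\exp(\frac\ii h(\frac s2|x|^2-z\cdot x))$ is unimodular and independent of $j$. The $L^2$ norm of $e^{-|x|^2/2}(\zeta_j\cdot x)^n/n!$ is at most $C^{n+1}/\sqrt{n!}$. So each $\psi_j^\tau$ is within $O(e^{-n})$ of the space
\[
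\{U(x)e^{-|x|^2/2}P(x):\ P\text{ a polynomial of degree}<n\},
\]
which has dimension at most $n^m$. Take $n=\lfloor(\mu/2)^{1/m}\rfloor$. Split each vector into its components in this space and orthogonal to it, and expand the wedge product of the $\mu$ vectors. There are $2^\mu$ terms, and each non-zero term has at least $\mu/2$ factors of norm $O(e^{-n})$. Hence this wedge product has norm at most $C^\mu e^{-n\mu/2}$.

A Gram determinant is at most the product of the determinants of its diagonal blocks. Multiplying over the cubes gives
\[
\Phi(s+\ii h)\le O(N)-c\sum_j\mu_j(s)^{1/m}
\]
with $c=c(m)>0$. Insert the two bounds in \eqref{poisson}. The kernel there has mass one and is $\gg1$ on $[0,1]$, so the lemma follows.
\end{proof}

\begin{lemma}\label{sep}
Let $0<\delta\le\frac12$ and let $\cS\subset\cF$ be $\delta$-separated. Let $\mu(A,t)$ be the number of $A'\in\cS$ for which $A'(t)$ lies in the same $\delta^{l+1}$-cube as $A(t)$. Then, for $M\ge1$,
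\[
\int_I\#\{A\in\cS:\mu(A,t)>M^{3^l}\}\,dt\ll M^{-1/m}\log(1/\delta)\,\#\cS.
\]
\end{lemma}

\begin{proof}
For $0\le i\le l$ let $\mu_i(A,t)$ count the $A'\in\cS$ such that $A'(t)$ is in the same $\delta^{i+1}$-cube as $A(t)$, and $\partial_nA'$ is in the same $\delta$-cube as $\partial_nA$ for all $n>i$. Then $\mu_l=\mu$, and $\mu_0\ll1$ on $(l+1)I$ by separation. We may assume that $M$ exceeds this bound. We claim that, for every $t$ and $1\le i\le l$,
\begin{multline}\label{step}
\int_0^1\#\{A:\mu_i(A,t+s\delta^{i-1}e_i)>M^3\}\,ds\\
\le\#\{A:\mu_{i-1}(A,t)>M\}+O\big(M^{-1/m}\log(1/\delta)\,\#\cS\big).
\end{multline}
To prove this we may fix the $\delta$-cubes containing $\partial_nA$ for $n>i$, and sum over them afterwards. Attach to $A$ the point $(a,v)=(\delta^{1-i}A(t),\partial_iA)$. Then $\mu_{i-1}(A,t)$ counts the points in the $\delta$-cube of $(a,v)$, and $\mu_i(A,t+s\delta^{i-1}e_i)$ counts the points $a'+sv'$ in the $\delta^2$-cube of $a+sv$.

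Split the maps with $\mu_{i-1}(A,t)\le M$ into $O(M)$ families whose points are $K\delta$-separated. By Lemma~\ref{det}, the pairs $(A,s)$ for which the cube of $a+sv$ contains more than $M$ members of the family of $A$ are absorbed by the error term. For fixed $s$, each cube contains $O(M^2)$ of the remaining maps in these families. At most $M^{-3}\#\cS$ cubes contain more than $M^3$ maps in all, so the remaining contribution is $O(M^{-1}\#\cS)$. This proves \eqref{step}.

Now apply \eqref{step} with $M^{3^{i-1}}$ in place of $M$ and integrate over $t\in(l+2-i)I$. The left side is then at least $\int_{(l+1-i)I}\#\{A:\mu_i(A,t)>M^{3^i}\}\,dt$. Induction on $i$ completes the proof.
\end{proof}

\subsection{Planes that do not concentrate in planks}

In this subsection $m\ge2$. For a unit vector $v\in\R^m$, let $\Pi_v$ be the orthogonal projection onto $v^\perp$. For $a\le b$, an \emph{$(a,b)$-plank} is a set of affine maps of the form
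\[
W=\{A:\ \|A-A_0\|\le b,\ \|\Pi_v(A-A_0)\|\le a\}.
\]
For a measure $\nu$ on $\cF$, put $\mu_R(A,t)=\nu\{A':|A'(t)-A(t)|\le R\}$.

\begin{lemma}\label{plank}
For every $\ve>0$ there is $\eta>0$ with the following property. Let $0<r<1$, and let $\nu$ be a finitely supported measure on $\cF$ with $\nu(W)\le ab$ for every $(a,b)$-plank $W$ with $a\ge r$. Then
\[
(\nu\times dt)\{(A,t)\in\cF\times I:\ \mu_r(A,t)>r^{2-\ve}\}\ll_\ve r^\eta\|\nu\|.
\]
\end{lemma}

Planes of codimension two that do not concentrate in convex sets are treated by Lai, Pang, Sethi and Wang \cite{LPSW}, and we claim no novelty for the case $m=2$ of this lemma. We deduce all cases from \cite[Corollary~1.10]{WZ}, which we now state. In it, a $\delta$-tube is the $\delta$-neighbourhood of a unit segment, and two tubes are essentially distinct if they share at most half their volume.

\begin{thmWZ}
For every $\ve>0$ there is $K$ such that the following holds for small $\delta$. Let $\mathbb T$ be a set of essentially distinct $\delta$-tubes in the unit ball of $\R^3$, with $\sum_{T\subset V}|T|\le\Gamma|V|$ for every convex set $V$. If $Y(T)\subset T$ and $|Y(T)|\ge\lambda|T|$ for each $T\in\mathbb T$, then $|\bigcup Y(T)|\ge\delta^\ve\lambda^K\Gamma^{-1}\sum|T|$.
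\end{thmWZ}

\begin{proof}[Proof of Lemma~\ref{plank}]
{\bf Step 1: choosing a scale.} We may assume that $\ve<1$ and that $r$ is small. Put $d=2-\ve/2$ and note that $\|\nu\|\le1$. Given a pair with $\mu_r(A,t)>r^{2-\ve}$, choose $\delta\in\{r,2r,4r,\dots\}$ to maximise $\delta^{-d}\mu_\delta(A,t)$. The maximum exceeds $r^{-\ve/2}$, so $\delta\le r^{\ve/4}$. For some dyadic $M\in[\delta^d,1]$ we then have
\begin{equation}\label{X}
\mu_\delta(A,t)\ge M,\qquad \mu_R(A,t)\le8M(R/\delta)^d\quad\text{for all }R\ge\delta.
\end{equation}
There are $O(\log^2(1/r))$ choices of $(\delta,M)$. Fix one, and let $X\subset\cF\times I$ be the set where \eqref{X} holds. It suffices to bound $(\nu\times dt)(X)/\|\nu\|$ by a fixed positive power of $\delta$.

Let $Q$ be a $2\times m$ matrix with rows uniformly distributed in the unit ball. Let $t_0$ and $u$ be uniformly distributed in $2I$ and $I$, all these choices being independent. For $s\in[-1,1]$ put
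\[
t_s=t_0+su,\qquad \pi A(s)=QA(t_s),\qquad X_\pi=\{(A,s):(A,t_s)\in X\}.
\]
For each $s$ the pair $(t_s,u)$ has constant density on $I\times I$. In particular, $(\nu\times dt)(X)\ll\E\,(\nu\times ds)(X_\pi)$. The pair $(t_s,t_{s'})$ has density $O(|s-s'|^{-l})$. The restriction of $Q$ to any $2$-dimensional subspace is a bounded $2\times2$ matrix with bounded density. Hence
\begin{equation}\label{prob}
\mathbb P(|Qy|\le x)\ll\frac{x^2}{|y|^2},\qquad
\mathbb P(|\det(Qv,Qv')|\le x)\ll\frac x{|v\wedge v'|}.
\end{equation}

{\bf Step 2: few planes meet inside a projected plank.} Fix $A$, write $D=A'-A$, and let $L_D$ be the linear part of $D$. For $a\ge\delta$ put
\[
Z_a(A)=\sup_{e\in S^1}\int_{-1}^1\mathbf 1_X(A,t_s)\,\nu\{A':|QD(t_s)|\le2a,\ |e\cdot QL_Du|\le2a\}\,ds.
\]
We claim that, for some $\gamma=\gamma(d,l)\in(0,1)$,
\begin{equation}\label{Z}
\E Z_a(A)\ll\delta^{3\gamma}M(a/\delta)^2.
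\end{equation}
Let $R\ge a$. By \eqref{X}, \eqref{prob} and a dyadic decomposition, the maps with $|D(t_s)|>R$ contribute $O(M(a/\delta)^2(\delta/R)^{2-d})$ to the expectation. Those with $|D(t_s)|\le a$ satisfy the same bound with $R=a$. Put
\[
H=\delta^{-(2-d)/(2l+5)},\qquad\rho=H^{1/3}\delta,\qquad M'=8MH^{2/3}.
\]
It remains to treat $a<\rho$ and the maps with $|D(t_s)|\le\rho$.

Let $\sigma_1\ge\sigma_2$ be the two largest singular values of $L_D$, with $\sigma_2=0$ if $l=1$. There are unit vectors $v_D,w_D$ such that
\begin{equation}\label{svd}
L_Du=\sigma_1(w_D\cdot u)v_D+O(\sigma_2).
\end{equation}
Divide the maps into $O(\log^2(1/\delta))$ classes, on each of which $\max\{\sigma_2,\rho\}\asymp a'$ and $\max\{\sigma_1,\rho\}\asymp b'$ for some $a'\le b'$. Fix a class and put $\alpha=a'/b'$. If $(A,t)\in X$, let $\nu_t$ be the restriction of $\nu$ to the maps of this class with $|D(t)|\le\rho$. Otherwise let $\nu_t=0$. By \eqref{X}, $\|\nu_t\|\le M'$. For every unit vector $v$,
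\begin{equation}\label{cap}
\int\nu_t\{|v_D\wedge v|\le H^3\alpha\}\,dt\ll H^3\rho^2.
\end{equation}
Indeed, the maps that contribute have $\|D\|\ll b'$ and $\|\Pi_vD\|\ll H^3a'$, so their mass is $O(H^3a'b')$. Each contributes on a set of $t$ of measure $O(\rho^2/(a'b'))$.

The maps of the class with $|w_D\cdot u|<1/H$ contribute $O(M'/H)$ to $\E Z_a(A)$. Let $Z'$ be the contribution of the others to $Z_a(A)$. By \eqref{svd} they satisfy $|e\cdot Qv_D|\ll H\alpha$. Squaring removes the dependence on $e$:
\[
Z'^2\le\iint(\nu_{t_s}\times\nu_{t_{s'}})\{|\det(Qv_D,Qv_{D'})|\le CH\alpha\}\,ds\,ds'.
\]
The range $|s-s'|\le H^{-2}$ contributes $O(M'^2H^{-2})$. By \eqref{prob}, so do the pairs with $|v_D\wedge v_{D'}|>H^3\alpha$, in expectation. For the rest, the density of $(t_s,t_{s'})$ is $O(H^{2l})$, and \eqref{cap} bounds the expectation by $O(H^{2l+3}M'\rho^2)$. Since $M\ge\delta^d$, we have $\rho^2\le M'H^{-2l-5}$. Thus $\E Z'\ll M'/H\ll MH^{-1/3}$. Summing over the classes proves \eqref{Z}.

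{\bf Step 3: heavy planks.} Fix $\pi$ and put $\kappa=\delta^{\gamma-2}M$. The maps $\pi A$ are lines, and planks of lines are defined as above with $l=1$ and $m=2$. For as long as possible, remove from the support of $\nu$ a set $\cG$ whose image lies in an $(a,b)$-plank, with $a\in\{\delta,2\delta,4\delta,\dots\}$ and $\nu(\cG)>\kappa ab$. Only $O(\log(1/\delta))$ values of $a$ can occur.

For such a set $\cG$ and each $s$, the points $\pi A(s)$, $A\in\cG$, lie in $O(b/a)$ squares of side $a$. The squares receiving mass less than $\delta^\gamma\kappa a^2$ from $\cG$ receive $O(\delta^\gamma\nu(\cG))$ in total. Suppose that $(A,s)\in X_\pi$ falls in any other square, and let $e$ be the thin direction of the plank. Then the integrand in $Z_a(A)$ is at least $\delta^\gamma\kappa a^2=\delta^{2\gamma}M(a/\delta)^2$. So the removed maps contribute at most
\[
O(\delta^\gamma\|\nu\|)+\sum_a\int\frac{Z_a(A)}{\delta^{2\gamma}M(a/\delta)^2}\,d\nu(A)
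\]
to the measure of $X_\pi$. By \eqref{Z}, this has expectation $O(\delta^\gamma\log(1/\delta)\|\nu\|)$.

{\bf Step 4: the remaining maps.} These give mass $O(\kappa ab)$ to every $(a,b)$-plank of lines with $a\ge\delta$. We show that they contribute at most $3\delta^{\eta_0}\|\nu\|$ to the measure of $X_\pi$, for a small fixed $\eta_0>0$. Suppose not. Then those for which $X_A=\{s:(A,s)\in X_\pi\}$ has length at least $\delta^{\eta_0}$ have mass at least $\delta^{\eta_0}\|\nu\|$.

Sort their lines into the $O(\delta^{-4})$ $\delta$-cubes of the space of coefficients. By pigeonholing, there are $n$ cubes, $C\delta$-separated for a large constant $C$, each of mass between $w$ and $2w$, where $nw\gg\delta^{2\eta_0}\|\nu\|$. Choose one map $A$ for each of these cubes. After a fixed dilation of $\R^3$, the slabs $T(\pi A,\delta)$ fill fixed proportions of essentially distinct tubes in the unit ball. By Lemma~\ref{body}, the lines whose slabs lie in a convex set $V$ belong to a plank with $a\ge\delta$ and $ab\ll|V|$. So do their whole cubes, after the plank is enlarged by a constant factor. Theorem~WZ therefore applies with $\Gamma\ll\kappa\delta^2/w$. If $\eta_0$ is small in terms of $\gamma$, it shows that
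\[
Y=\{(s,y):|y-\pi A(s)|\le\delta\text{ for some }(A,s)\in X_\pi\}
\]
has volume $\gg\delta^{\gamma/2}\|\nu\|/\kappa=\delta^{2-\gamma/2}\|\nu\|/M$.

On the other hand, by the first inequality in \eqref{X}, for each $s$ the points $A(t_s)$ with $(A,s)\in X_\pi$ are covered by at most $\|\nu\|/M$ balls of radius $3\delta$. Hence $|Y|\ll\delta^2\|\nu\|/M$, which is a contradiction for small $\delta$. Steps 3 and 4 together give the bound required in Step 1.
\end{proof}

\subsection{Proof of Lemma~\ref{cover}}

In case (i), put $\delta=r^{1/(l+1)}=r^{d/m}$ and let $\cS$ be a maximal $\delta$-separated subset of $\cF_Y$. Apply Lemma~\ref{sep} with $M^{3^l}=r^{-\ve/2}$. Counting the pairs $(A,t)$ with $(t,A(t))\in Y$ gives
\[
r^\eta\#\cS\ll M^{-1/m}\log(1/r)\,\#\cS+Nr^{l-\ve/2}.
\]
For small $\eta$ it follows that $\#\cS\ll Nr^{l-\ve}$. The slabs $T(A,2\delta)$, $A\in\cS$, form the required enclosing family.

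In case (ii), call a ball of radius $a\ge r$ in the space of affine maps a \emph{test set of weight $a$}. In case (iii), the test sets are the $(a,b)$-planks with $a\ge r$, and their weight is $ab$. The slabs $T(A,r^{d/m})$, with $A\in\cF$ in one test set, have cost bounded by a multiple of its weight. This is trivial for $a\ge1$. For $a<1$ they lie, respectively, in one slab of width $2a^{1/m}$, or in one convex set of volume $\ll(b+a^{2/m})a^{2(m-1)/m}\le2ab$. By \eqref{widen}, it is therefore enough to cover a maximal $r$-separated set $\cS\subset\cF_Y$ by test sets of total weight $O(Nr^{l+d-\ve})$.

Let $\nu$ be a measure on $\cS$ that gives every test set mass at most its weight. Then the set where $\mu_r>r^{d-\ve/3}$ has measure $O(r^{\eta'}\|\nu\|)$ for some $\eta'>0$. In case (iii) this is Lemma~\ref{plank}. In case (ii) it holds because \eqref{sublevel} gives $\int_I\mu_r(A,t)\,dt\ll r\log(1/r)$. Hence
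\[
r^\eta\|\nu\|\ll r^{\eta'}\|\nu\|+Nr^{l+d-\ve/3}.
\]
For small $\eta$ and $r$ we obtain $\|\nu\|\le\Gamma:=Nr^{l+d-\ve/2}$.

Apply this to multiples of counting measure. It shows that every non-empty $\cS'\subset\cS$ meets some test set $W$ whose weight is at most $2\Gamma\,\#(\cS'\cap W)/\#\cS'$. Removing such sets one at a time covers $\cS$ with total weight at most $2\Gamma(1+\log\#\cS)\ll\Gamma\log(1/r)$. \qed

\section{Proof of Theorem~\ref{main}}\label{proof1}

We show that an economical cover of the thin neighbourhoods produces an enclosing family of small volume for the thick ones.

\subsection{Discarding small balls}

\begin{lemma}\label{reg}
Let $g_0$ and $h$ be regular, with $h\le g_0$ on $(0,1]$. Let $A_j\in\cF$ and $0<\rho_j\le1$, with $w_j:=g_0(\rho_j)\le h(1)$. Suppose that $\bigcup_jT(A_j,\rho_j)$ is covered by balls with $\sum r_i^lg_0(r_i)\le S_0<h(1)$. Then there is another family of balls, whose radii we again call $r_i$, such that
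\begin{equation}\label{hyp}
\begin{gathered}
S:=\textstyle\sum_ir_i^lh(r_i)\ll S_0,\quad\text{and, for each $j$, the graph of $A_j$ over $I$}\\
\text{is covered by the balls with $h(r_i)\ge w_j$.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be the measure with mass $r_i^lg_0(r_i)$ at the centre of the $i$th given ball. All these radii are less than $1$. Choose $\sigma_j\in[\rho_j,1]$ with $h(\sigma_j)=w_j$, and let $\mathbf x$ lie on the graph of $A_j$. The set $T(A_j,\rho_j)\cap B(\mathbf x,\sigma_j)$ has volume $\gg\sigma_j^l\rho_j^m$. A ball of radius $r$ meets it in volume
\[
\ll r^l\min\{r,\rho_j\}^m\le r^lg_0(r)\rho_j^m/w_j.
\]
So the given balls that meet this set have total mass $\gg\sigma_j^lh(\sigma_j)$. If their radii are all at most $\sigma_j$, put $r=\sigma_j$. Otherwise let $r$ be one of their radii that exceeds $\sigma_j$. In both cases $r\ge\sigma_j$ and $\omega(B(\mathbf x,2r))\gg r^lh(r)$. Apply the $5r$-covering lemma to the balls $B(\mathbf x,2r)$, over all $j$ and $\mathbf x$. The fivefold enlargements of the selected balls satisfy \eqref{hyp}.
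\end{proof}

\subsection{Removing the loss in the covering lemma}

\begin{lemma}\label{lossless}
Take $d$ and the cost from any case of Lemma~\ref{cover}, and let $h(r)=r^\beta$ with $0<\beta<d$. If \eqref{hyp} holds and $S$ is small enough, then the slabs $T(A_j,w_j^{1/m})$ have cost $O(S)$.
\end{lemma}

\begin{proof}
Round the radii up to powers of $2$, and let $N_r$ be the number of balls of radius $r$. Let $u_j$ be the power of $2$ with $u_j\le w_j^{1/d}<2u_j$. Since $S$ is small, so are all the radii and all the $u_j$. Put $\ve=(d-\beta)/3$ and fix $\theta>1$ with $k(1-1/\theta)\le\ve$.

\medskip
\noindent{\it Case 1: indices $j$ such that, for at least half of the $t\in I$, the point $(t,A_j(t))$ lies in a ball of radius at least $u_j^\theta$.}
Take $\eta$ from Lemma~\ref{cover}. The sum of $r^\eta$ over the distinct radii is less than $1$. So for some $r\ge u_j^\theta$, the balls of radius $r$ account for a set of $t$ of measure at least $r^\eta$. For each $r$, Lemma~\ref{cover} shows that the corresponding slabs $T(A_j,r^{d/m})$ have cost $\ll N_rr^{l+d-\ve}\ll Sr^{2\ve}$. Also $w_j^{1/m}\ll r^{d/m}r^{-(1-1/\theta)}$. By \eqref{widen}, the total cost in this case is $\ll\sum_rSr^\ve\ll S$.

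\medskip
\noindent{\it Case 2: the other indices.}
Fix $u$, put $\sigma=u^\theta$, and let $\cS_0$ be a maximal $u^{d/m}$-separated set of the maps $A_j$ in this case with $u_j=u$. It is $u$-separated, since $d\le m$. By \eqref{widen}, we need only consider the slabs $T(A,u^{d/m})$ with $A\in\cS_0$. Go through $\cS_0$ in any order, and \emph{accept} $A$ if the set
\[
F_A=\{t\in I:|A(t)-A'(t)|\le2\sigma\text{ for some previously accepted }A'\}
\]
has measure at most $|I|/4$. Let $\cS$ be the set of accepted maps.

For $A\in\cS$ there is a set of $t\notin F_A$, of measure at least $|I|/4$, on which $(t,A(t))$ lies in a ball with radius in $[u^{d/\beta},\sigma)$. Two accepted maps cannot use the same ball at the same such $t$. Hence $\#\cS\ll\sum_{r^\beta\ge u^d}N_rr^l$. The accepted slabs have cost $O(\Gamma_u)$, where $\Gamma_u:=u^d\#\cS$, and
\begin{equation}\label{sumu}
\sum_u\Gamma_u\ll\sum_rN_rr^l\sum_{u^d\le r^\beta}u^d\ll S.
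\end{equation}

Now let $A$ be rejected. We show that its contacts at distance $\sigma$ force a high multiplicity at distance $u$. Put $M=c_0u/\sigma$, with $c_0$ a small constant, and let
\[
E=\big\{t\in I:\ \#\{A'\in\cS:|A(t)-A'(t)|\le u\}>M\big\}.
\]
We may assume that $4\sigma\le u$. By \eqref{slope}, there is an $i$ such that the maps $A'\in\cS$ with $\lambda:=|\partial_i(A-A')|\ge u/(4l)$ account for a part of $F_A$ of measure at least $|I|/(4l)$.

Fix a segment that crosses $I$ parallel to $e_i$. On it, each such $A'$ defines intervals $J=\{|A-A'|\le2\sigma\}$ and $J^*=\{|A-A'|\le u\}$. If $J\ne\emptyset$, then $|J|\le4\sigma/\lambda$ and $|J^*|\gg u/\lambda$, so $|J|\ll(\sigma/u)|J^*|$. The intervals $J^*$ with at least half their length outside $E$ have total length at most $4M$. The union of the other intervals $J^*$ has a subcover of overlap at most two, so its length is at most four times the length of $E$ on the segment. Integrating over the segments gives
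\[
|I|/(4l)\le O(M\sigma/u)+4|E|.
\]
Thus $|E|\gg1$ if $c_0$ is small.

Let $Y$ be the union of the $u$-cubes that meet more than $M$ of the slabs $T(A',u)$, $A'\in\cS$. There are $O(u^{-l}\#\cS/M)$ such cubes, and $(t,A(t))\in Y$ for $t\in E$. Apply Lemma~\ref{cover} at scale $u$, with $\theta-1$ in place of $\ve$. The rejected slabs have cost $\ll u^{d-(\theta-1)}\#\cS/M\ll\Gamma_u$. Summing over $u$ by \eqref{sumu} completes the proof.
\end{proof}

\subsection{Hyperplanes}

For part (c) we use a form of C\'ordoba's $L^2$ argument \cite{Co}, with the scales grouped into blocks; compare \cite{Ke}.

\begin{lemma}\label{dini}
Let $m=1$, let $h$ be regular with $\int_0^1dr/h(r)<\infty$, and let $w_j\to0$. If \eqref{hyp} holds and $S$ is small enough, then the slabs $T(A_j,w_j)$ have T-cost $O(S)$.
\end{lemma}

\begin{proof}
We may assume that all $r_i$ and $w_j$ are at most $\frac14$, and that $w_j$ is non-increasing. Accept $j$ unless some closed ball $B(A_j,r)$ with $r\ge w_j$ contains previously accepted maps $A_i$ with $\sum w_i\ge r$. Let $\nu$ give mass $w_j$ to each accepted $A_j$.

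Distinct accepted indices satisfy $\|A_i-A_j\|>\max\{w_i,w_j\}$. If $j$ and $i\ne j$ are accepted and $A_i\in B(A_j,r)$, then $w_i\le r$, and the earlier accepted maps in this ball have mass less than $2r$. So $\nu(B(A_j,r)\setminus\{A_j\})\le3r$. In particular $\|\nu\|<\infty$ and, with all indices accepted,
\begin{equation}\label{log}
\sum_{i\ne j}\frac{w_i}{\max\{\|A_i-A_j\|,\tau\}}\ll\log(1/\tau)\qquad(0<\tau\le\tfrac12).
\end{equation}
Every $A_j$, accepted or not, is the centre of a ball of some radius $r\ge w_j$ and mass at least $r$. By the $5r$-covering lemma the cost is $O(\|\nu\|)$. It remains to prove that $\|\nu\|\ll S$.

From now on all indices are accepted, and pairs $(j,t)$ are measured by $\nu\times dt$. Put $\sigma_j=c_0w_j/\log(1/w_j)$. Call $(j,t)$ \emph{crowded} if $|A_i(t)-A_j(t)|\le2\sigma_i$ for some $i\ne j$. By \eqref{sublevel} and \eqref{log}, the crowded pairs have measure $\ll\sum_i\sigma_i\log(1/w_i)=c_0\|\nu\|$. This is at most half the total if $c_0$ is small.

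For each uncrowded pair, $(t,A_j(t))$ lies in a ball whose radius $r$ satisfies $h(r)\ge w_j$. At a given $t$, a ball of radius $r$ serves at most one uncrowded pair with $\sigma_j\ge r$. So such pairs have measure $O(S)$.

The other uncrowded pairs lie in balls of radius $r>\sigma_j$. Put $\tau_n=2^{-2^n}$ for $n\ge1$. Let $S_n$ be the contribution to $S$ of the balls with radii in $(\tau_{n+1},\tau_n]$, and let $E_n$ be the union of their doubles. Then $|E_n|\ll S_n\tau_n/h(\tau_n)$. The remaining pairs that are served by these balls have measure at most $\int_{E_n}F_n$, where
\[
F_n=\sum_j\frac{w_j}{2s_j}\mathbf 1_{T(A_j,s_j)},\qquad s_j=\max\{\sigma_j,\tau_{n+1}\}.
\]
We have $w_j/s_j\ll2^n$. Hence \eqref{sublevel} and \eqref{log} give
\[
\int F_n^2\ll\sum_j\frac{w_j^2}{s_j}+\sum_{i\ne j}\frac{w_iw_j}{\max\{\|A_i-A_j\|,\tau_{n+1}\}}\ll2^n\|\nu\|.
\]
Two applications of the Cauchy--Schwarz inequality now yield
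\[
\|\nu\|\ll S+(\|\nu\|S)^{1/2}\Big(\sum_n\frac{2^n\tau_n}{h(\tau_n)}\Big)^{1/2}.
\]
Since $r/h(r)$ is non-decreasing, the last sum is $\ll\int_0^1dr/h(r)$. Thus $\|\nu\|\ll S$.
\end{proof}

\subsection{Completion of the proof}

Discard the indices with $\U_j=0$. In cases (a) and (b) put $h(r)=r^\beta$. Multiplying $f$ by a large constant preserves the hypotheses, so we may assume that $h\le g$ on $(0,1]$. In case (c) put $h=g$. Case (b) with $m=1$ is contained in case (a). Let $U_G=\bigcup_{j\ge G}\Delta(R_j,\U_j)$. By Theorem~H it suffices to prove that
\begin{equation}\label{content}
\cH^f_\infty(U_G\cap B')\gg|B'|
\end{equation}
for all $G$ and all small balls $B'\subset\Omega$. This also gives the statement on countable intersections.

Let $B$ be a ball concentric with $B'$ and smaller by a large constant factor, and let $r_0\le1$ be its radius. Increasing $G$, we may assume that $\U_j/r_0$ and $\tU_j/r_0$ are small for $j\ge G$. Then $B\cap\Delta(R_j,\tU_j)$ is empty unless $R_j$ meets $2B$. Every $l$-plane is a graph with bounded slopes over some coordinate $l$-plane. Divide the planes that meet $2B$ into $\binom kl$ classes accordingly, and fix a class.

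Move the centre of $B$ to the origin, and divide the two groups of coordinates by suitable constant multiples of $r_0$. In the new coordinates $B\subset I\times\R^m$ and $I\times B(0,2)\subset B'$, and each plane $R_j$ of the class is the graph of some $A_j\in\cF$. Put
\[
g_0(r)=r_0^{-m}g(r_0r),\qquad\rho_j=c_1\U_j/r_0,\qquad w_j=g_0(\rho_j),
\]
with $c_1$ a small constant. Then $g_0$ is regular, $g_0\ge g$, and $w_j\asymp(\tU_j/r_0)^m$. Moreover,
\[
T(A_j,\rho_j)\subset U_G\cap B',\qquad B\cap\Delta(R_j,\tU_j)\subset T(A_j,Cw_j^{1/m}).
\]

Suppose that $\cH^f_\infty(U_G\cap B')<\xi r_0^k$, with $\xi$ small. Then Lemma~\ref{reg} applies with $S_0\ll\xi$. By Lemma~\ref{lossless} or Lemma~\ref{dini}, together with \eqref{widen}, the slabs $T(A_j,Cw_j^{1/m})$ have cost $O(\xi)$. This is the T-cost in cases (a) and (c), and the C-cost in case (b).

Return to the original coordinates. The part in $B$ of a slab of width $r$ lies in a tube in $B$ of volume $O(r^m|B|)$. Combining the classes, we obtain a family of tubes, or of convex sets, which encloses $\{B\cap\Delta(R_j,\tU_j):j\ge G\}$ and has total volume $O(\xi|B|)$. The constants do not depend on $B$ or $G$. For small $\xi$ this contradicts (T) or (C). This proves \eqref{content}, and hence Theorem~\ref{main}. \qed

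\section{Proof of Theorem~\ref{sharp}}\label{proof2}

\subsection{A general construction}

Write $\delta=g(\rho)^{1/m}$. Suppose that for each small $\rho$ we have a set $\cS_\rho$ of affine maps, of uniformly bounded norm, such that the slabs $T(A,\delta)$, $A\in\cS_\rho$, have cost $\gg1$. By \eqref{widen}, we may replace $\cS_\rho$ by a finite $\delta$-net in it. Let $X_\rho$ be the $\rho$-neighbourhood of the union of the full graphs of these maps.

List the maps $\phi_n(\mathbf x)=\lambda_n\mathbf x+\mathbf x_n$ with rational coefficients and $0<\lambda_n\le1$, each infinitely often. Choose $\rho_n\to0$. At stage $n$ take the planes $\phi_n(\operatorname{graph}A)$, $A\in\cS_{\rho_n}$, each with $\U_j=\lambda_n\rho_n$. Then $\tU_j\ge\lambda_ng(\rho_n)^{1/m}$.

Given $B\subset\Omega$, there are infinitely many $n$ such that $\lambda_n$ is comparable to the radius of $B$ and $\phi_n$ maps the slabs into $\frac12B$. So, by \eqref{widen}, the lower bound for the C-cost gives (C). The lower bound for the T-cost gives (T), because the slabs whose images lie in one tube $V$ in $B$ are contained in a single slab of volume $O(|V|/|B|)$.

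Suppose also that
\begin{equation}\label{small}
\cH^f_\infty(X_\rho\cap K)\to0\quad\text{as $\rho\to0$, for every bounded set }K.
\end{equation}
Choose $\rho_n$ so small that $\phi_n(X_{\rho_n})\cap B(0,n)$ has content less than $2^{-n}$. Then $\cH^f(\La(\U))=0$. It remains to find the sets $\cS_\rho$.

\subsection{The examples}

\noindent{\bf Part (a).} Let $n=\min\{m,l+1\}$. Take the maps whose first coordinate is $c_0+c_1t_1+\dots+c_{n-1}t_{n-1}$, whose next $m-n$ coordinates are constants, and whose other coordinates vanish. Let all $m$ coefficients range over $\delta\Z\cap[0,1]$. A slab of width $r\ge\delta$ contains $O((r/\delta)^m)$ of these slabs, so the T-cost is $\gg1$. The graphs lie in $O(\delta^{n-m})$ planes of dimension $l+1$. Since $\rho^\beta=\delta^m$, the content in \eqref{small} is
\[
\ll_K\delta^{n-m}\rho^{\beta-1}=\delta^{n-m/\beta}.
\]
This tends to $0$ when $\beta>m/n=\max\{1,m/(l+1)\}$.

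\medskip
\noindent{\bf Part (b).} We use an explicit form of the known example of ruled quadrics in $\R^4$; see \cite{Za}. Let $p,q,z$ be uniformly distributed in $[0,1]$, let $\gamma$ be uniform in $\delta^{1/2}\Z\cap[0,1]$, and let $\mathbf c$ be uniform in $(\delta\Z\cap[0,1])^{m-3}$, all independently. Put
\[
A(t)=(\mathbf a+t_1\mathbf b,\ \mathbf c),\qquad\mathbf a=(p,\ p^2+\gamma,\ pq-z),\qquad\mathbf b=(q,\ pq+z,\ q^2).
\]
On the graph of $A$ we have $y_2+t_1y_3-y_1^2=\gamma$. So the graphs lie in $O(\delta^{5/2-m})$ translates of a smooth manifold of dimension $l+2$. The content in \eqref{small} is $\ll_K\delta^{5/2-m}\rho^{\beta-2}=\delta^{5/2-2m/\beta}$, which tends to $0$ when $\beta>4m/5$.

To bound the C-cost from below, we show that $\mathbb P(T(A,\delta)\subset V)\ll|V|$ for every convex $V$. Take $E$ from Lemma~\ref{body}. Let $E'$ be its section by the space of the first three coordinates, and let $E''$ be its projection to the other coordinates. Then $|E'||E''|\ll|E|$. The vector $\mathbf c$ is confined to a translate of $E''$, an event of probability $O(|E''|)$. For fixed $\mathbf c$, each of $\mathbf a$ and $\mathbf b$ is confined to a translate of $E'$.

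Let $y_1$ attain its maximum $b$ on $E'$ at $b(1,\lambda_2,\lambda_3)$. The map $P(y)=(y_2-\lambda_2y_1,\,y_3-\lambda_3y_1)$ sends $E'$ into twice its section by $\{y_1=0\}$. Hence $P(\mathbf a)$ and $P(\mathbf b)$ are confined to translates of one rectangle, with sides $b_1\ge b_2\ge\delta$ and $bb_1b_2\ll|E'|$. We now restrict the parameters in turn.
\begin{itemize}
\item $p$ lies in an interval of length $O(b)$.
\item $q^2-\lambda_3q$ lies in an interval of length $O(b_1)$. This has probability $O(b_1^{1/2})$.
\item Given $p$, the number $\gamma$ lies in an interval of length $O(b_1)$. This has probability $\ll\min\{1,b_1+\delta^{1/2}\}\ll b_1^{1/2}$.
\item Given $p,q,\gamma$, varying $z$ moves $P(\mathbf a)$ and $P(\mathbf b)$ at unit speed in perpendicular directions. So $z$ lies in an interval of length $O(b_2)$.
\end{itemize}
The product of these bounds is $O(|E'|)$, as required.

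\medskip
\noindent{\bf Part (c).} We adapt the constructions of Besicovitch sets by Sawyer \cite{Sa} and Keich \cite{Ke}; see also \cite{CYZ}. The numbers $w_i=4^ig(4^{-i})$ are non-decreasing, and $S_i=\sum_{1\le j\le i}1/w_j$ tends to $\infty$. Put $v_i=1/(w_iS_i)$. Then $v_i$ decreases from $v_1=1$. By the Abel--Dini theorem, $\sum v_i=\infty$ and $\sum v_i^2w_i<\infty$.

Choose a sequence $(x_i)$, unbounded above and below, with $x_1=0$ and $|x_{i+1}-x_i|=v_i$. For every $\rho$ let $\cS_\rho$ consist of the maps
\[
A(t)=\sum_{i\ge1}\epsilon_i2^{-i}(t_1-x_i),\qquad\epsilon_i\in\{0,1\}.
\]
Their slopes fill $[0,1]$, so the C-cost is $\gg1$ by Lemma~\ref{body}. The union $X$ of their graphs is closed.

If $t_1$ lies between $x_i$ and $x_{i+1}$, the terms of the series after the $i$th sum to at most $2r_i$ in modulus, where $r_i=2^{-i}v_i$. Within a bounded set, this part of $X$ is therefore covered by $O(2^iv_ir_i^{-l})$ balls of radius $r_i$. Separating the cases $r_i\ge4^{-i}$ and $r_i<4^{-i}$, we find that its content is
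\[
\ll2^iv_ig(r_i)\le v_i^2w_i+2^{-i}/S_i.
\]
These bounds are summable, and every $t_1$ occurs for infinitely many $i$. Hence $\cH^f(X)=0$, and \eqref{small} follows by compactness.

\medskip
\noindent{\bf The first assertion.} Carry out the last construction with $w_i=1$, so that $X$ is closed and Lebesgue null. Append to each map the coordinates $c_2t_1,\dots,c_mt_1$, with arbitrary $c_i\in[0,1]$. The vectors $\partial_1A$ fill $[0,1]^m$, so the C-cost is $\gg1$ by Lemma~\ref{body}. All the graphs lie in the closed null set $X\times\R^{m-1}$. Choose $\rho_n$ so small that the sets $\Delta(R_j,\tU_j)$ of stage $n$ cover volume less than $2^{-n}$ in $B(0,n)$. Then (C) holds and $|\La(\tU)|=0$. \qed

\end{document}
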